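\documentclass[11pt]{article}
\usepackage{fullpage,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\G}{\Gamma}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\wt}{\operatorname{wt}}

\title{Self-dual string C-groups of highest rank for alternating groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $n\equiv3\pmod4$ with $n\ge15$, Cunningham and Mixer constructed $\lfloor\frac{n+9}{8}\rfloor$ self-dual string C-groups of rank $\frac{n-3}{2}$ for $A_n$. We prove that, for all sufficiently large $n$, a self-dual string C-group for $A_n$ has rank at most $2\lfloor\frac{n-3}{4}\rfloor$. New families show that this bound is attained when $n\equiv0,1,3,6,7\pmod 8$, and is within $5$ of the truth otherwise. We also prove that the list of Cunningham and Mixer is complete for large $n$. This settles their conjecture, and answers both of their open problems in large degree.

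\medskip\noindent MSC 20B25, 05E18, 20D06, 52B11
\end{abstract}

\section{Introduction}

A \emph{string C-group} of rank $r$ is a group $\G$ with generating involutions $\rho_0,\dots,\rho_{r-1}$ such that $\rho_i$ and $\rho_j$ commute for $|i-j|\ge2$, and
\[
\langle\rho_i\mid i\in I\rangle\cap\langle\rho_i\mid i\in J\rangle=\langle\rho_i\mid i\in I\cap J\rangle\qquad\text{for all }I,J.
\]
These are the automorphism groups of abstract regular polytopes \cite[Section 2E]{ARP}. We call $\G$ \emph{self-dual} if $\rho_i\mapsto\rho_{r-1-i}$ extends to an automorphism. For $n\ge12$ the highest rank of a string C-group for $A_n$ is $\lfloor\frac{n-1}{2}\rfloor$. The examples are due to Fernandes, Leemans and Mixer \cite{FLM}, and the bound to Cameron, Fernandes, Leemans and Mixer \cite{CFLM}.

Cunningham and Mixer \cite{CM} took up the same question for self-dual groups. They answered it by computer for $n\le19$. For $n=4m+3\ge15$ they proved that $A_n$ has at least $\lfloor\frac{n+9}{8}\rfloor$ self-dual string C-groups of rank $2m$, using a gluing operation; Leemans and Mulpas \cite{LM} study related operations for symmetric groups. They conjectured that rank $\frac n2-2$ occurs whenever $8\mid n$ and $n\ge16$. They also asked whether their list is complete, and whether a self-dual group can have rank $\lfloor\frac{n-1}{2}\rfloor$ when $n>12$. Put
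\[
\mu(n)=2\left\lfloor\frac{n-3}{4}\right\rfloor .
\]

\begin{theorem}\label{thm:lower}
Let $n\ge14$ and $n\ne21,29$. Then $A_n$ has a self-dual string C-group of rank
\[
\begin{cases}
\mu(n)&\text{if }n\equiv0,1,3,6,7\pmod8,\\
\mu(n)-2&\text{if }n\equiv2,4\pmod8,\\
\mu(n)-5&\text{if }n\equiv5\pmod8.
\end{cases}
\]
\end{theorem}

\begin{theorem}\label{thm:upper}
There is a constant $n_0$ such that the following hold for all $n\ge n_0$.
\begin{enumerate}
\item Every self-dual string C-group for $A_n$ has rank at most $\mu(n)$.
\item If $n\equiv3\pmod4$, then up to isomorphism exactly $\lfloor\frac{n+9}{8}\rfloor$ of them have rank $\mu(n)$.
\end{enumerate}
\end{theorem}

The classes $3$ and $7$ in Theorem~\ref{thm:lower} are the result of \cite{CM}, and the class $0$ is their conjecture. Since $\mu(n)<\lfloor\frac{n-1}{2}\rfloor$, Theorem~\ref{thm:upper} answers both of their questions for large $n$, and the two theorems determine the highest rank in five of the eight classes. We do not determine it in the other three, and we have not computed $n_0$.

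Two of our families generalize computer examples of degrees $14$, $16$, $17$ and $18$ from the appendix of \cite{CM}. The cut rows in our upper bound are close relatives of the splits used in \cite{CFLM,CFL,AFS}.

Section~\ref{sec:back} fixes notation, and Section~\ref{sec:fam} proves Theorem~\ref{thm:lower}. Section~\ref{sec:rows} gives a method for counting the points of a permutation representation graph. In Section~\ref{sec:ladder} we use it to show that the graph of a self-dual group of high rank contains a long ladder. Section~\ref{sec:middle} follows that ladder to the middle labels and proves Theorem~\ref{thm:upper}. Section~\ref{sec:end} lists what remains open.

\section{Background}\label{sec:back}

\subsection{String C-groups}

An \emph{sggi} is defined like a string C-group, but without the intersection condition. We write $\G_{[i,j]}=\langle\rho_i,\dots,\rho_j\rangle$, and similarly $\G_{\le j}$ and $\G_{\ge i}$. We also put
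\[
D_k=\langle\rho_k,\rho_{k+1}\rangle,\qquad c_k=(\rho_k\rho_{k+1})^2 .
\]

\begin{proposition}[Proposition 2.1 of \cite{CM}]\label{prop:crit}
An sggi with distinct nontrivial generators is a string C-group if $\G_{\le j}\cap\G_{\ge i}=\G_{[i,j]}$ for all $1\le i\le j\le r-2$.
\end{proposition}

Permutations act on the right of a finite set $\Omega$. The \emph{permutation representation graph} has a $k$-edge for each transposition of $\rho_k$. A $D_k$-orbit is a \emph{path} if one of its points is fixed by $\rho_k$ or $\rho_{k+1}$. In that case $\rho_k\rho_{k+1}$ acts on it as a single cycle.

\subsection{Permutation groups}

If the supports of $\alpha$ and $\beta$ meet in a single point $x$, then $[\alpha,\beta]$ is a $3$-cycle on $\{x,x\alpha,x\beta\}$. A \emph{class} of a permutation group $H$ is a maximal set $\Delta$ with $|\Delta|\ge3$ and $\Alt(\Delta)\le H$. Distinct classes are disjoint, and $H$ permutes them. This gives the following standard fact.

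\begin{lemma}\label{lem:alt}
Suppose that $H$ contains a $3$-cycle with support $\Delta$, and that each generator of $H$ maps $\Delta$ to a set meeting $\Delta$. Then $\Alt(\Delta H)\le H$.
\end{lemma}

We call a set \emph{rich} for $H$ if it is $H$-invariant and is the union of one or two classes.

\begin{lemma}\label{lem:dih}
Let $\G$ be a string C-group, let $\Lambda$ be rich for $\G_{\le k+1}$, and let $M$ be rich for $\G_{\ge k}$. Let $O\subseteq\Lambda\cap M$ be a $D_k$-orbit that is a path with at least three points. Then either $O$ is the only $D_k$-orbit of size $3$, or $|O|=4$ and one of $\rho_k,\rho_{k+1}$ interchanges two classes of $\Lambda$ or two classes of $M$.
\end{lemma}

\begin{proof}
The square $c_k$ preserves each class, and it has a cycle of length at least $3$ on $O$ unless $|O|=4$. So, outside the stated exception, three points of $O$ share a class of $\Lambda$ and a class of $M$. The $3$-cycle on them lies in $\G_{\le k+1}\cap\G_{\ge k}=D_k$. It is a power of $\rho_k\rho_{k+1}$ and generates a normal subgroup of $D_k$, so its support is $O$. This power would also move any other orbit of size $3$.
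\end{proof}

\section{Families of self-dual string C-groups}\label{sec:fam}

\subsection{Even degree}

Let $m\ge2$ and $N\ge4$, with $m+N$ odd. Put $u=N-1$ if $N$ is even and $u=N-2$ if $N$ is odd, so that $u$ is odd and prime to $N$. The points are the elements of $C=\mathbb Z_{2N}$, together with $a_i,b_i,a_i',b_i'$ for $0\le i\le m-2$. Write
\[
(a_{m-1},b_{m-1},a'_{m-1},b'_{m-1})=(0,1,u+1,u),\qquad z=\prod_{i\le m-2}(a_i,b_i),\qquad z'=\prod_{i\le m-2}(a_i',b_i'),
\]
and define
\begin{gather*}
\rho_i=(a_i,a_{i+1})(b_i,b_{i+1}),\qquad \rho_{2m-1-i}=(a'_i,a'_{i+1})(b'_i,b'_{i+1})\qquad(0\le i\le m-2),\\
\rho_{m-1}=z'\prod_{x=0}^{N-1}(2x-1,2x),\qquad \rho_m=z\prod_{x=0}^{N-1}(2x,2x+1).
\end{gather*}
This is an even sggi $\G$. It is self-dual, by the map that exchanges primed and unprimed points and acts on $C$ as $x\mapsto u+1-x$.

\begin{theorem}\label{thm:even}
The group $\G$ is a string C-group of rank $2m$, isomorphic to $A_n$ with $n=4m+2N-4$.
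\end{theorem}

\begin{proof}
Let $D=D_{m-1}$, which induces a regular group on $C$. Let $\Lambda$ consist of $C$ and the $a_i,b_i$, and let $\zeta$ be the involution of $\Lambda$ that extends $z$ by $x\mapsto1-x$. It commutes with $\G_{\le m}$ on $\Lambda$. Its dual $\zeta'$ acts on $C$ as $x\mapsto 2u+1-x$. If $N$ is odd, then $(\rho_{m-1}\rho_m)^N=zz'$. If $N$ is even, color black the points $a_i$ and the points $x\equiv0,3\pmod4$ of $C$, and color the rest of $\Lambda$ white. Then $\zeta$ reverses the colors, and each element of $\G_{\le m}$ preserves or reverses them.

Let $1\le i\le j\le 2m-2$ and $g\in\G_{\le j}\cap\G_{\ge i}$. We show that $g\in\G_{[i,j]}$. First suppose that $i<m\le j$, and let $O$ be the $\G_{[i,j]}$-orbit containing $C$. Outside $O$, the element $g$ agrees with one of $1,z,z',zz'$. After multiplying by an element of $D$, we may assume that $g$ is supported on $O$.

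\emph{Case $i\le m-2$ and $j\ge m+1$.} Some $D$-conjugate of $\rho_{m+1}$ has support $\{0,2u+1,a'_{m-2},b'_{m-2}\}$, which meets the support of $\rho_{m-2}$ only in $0$. We obtain a $3$-cycle on $0$, $a_{m-2}$ and one of $a'_{m-2},b'_{m-2}$. Every generator fixes one of these points, so $g\in\Alt(O)\le\G_{[i,j]}$ by Lemma~\ref{lem:alt}. The same argument shows that $\G=A_n$.

\emph{Case $i\le m-2$ and $j=m$.} Let $T$ be generated by the $D$-conjugates of $\rho_i,\dots,\rho_{m-2}$. It is supported on $O$ and induces the full symmetric group on the $\zeta$-orbits in $O$. If $N$ is odd, then $T$ contains $\rho_{m-2}\rho_{m-2}^{zz'}=(a_{m-2},b_{m-2})(0,1)$. It therefore contains all even permutations of $O$ that commute with $\zeta$, including $g$. If $N$ is even, then $T$ consists of all color-preserving permutations of $O$ that commute with $\zeta$. Again $g\in T$, because $g$ fixes $a_0$.

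\emph{Case $i=m-1$ and $j=m$.} On $C$, the element $g$ centralizes $\langle\zeta,\zeta'\rangle$, which is transitive since $\gcd(u,N)=1$. Hence $g$ agrees on $C$ with some $d\in D$, and $gd^{-1}\in\langle z,z'\rangle$. If $N$ is odd, then $z$ and $z'$ are odd, so $gd^{-1}\in\langle zz'\rangle\le D$. If $N$ is even, the coloring and its dual give $gd^{-1}=1$.

Now suppose that $j\le m-1$. Put $a_m=-1$, $b_m=2$ and $\omega=(\rho_{m-2}\rho_{m-1})^3$. Then $\G_{\le m-1}=S_{m+1}\times\langle\omega\rangle$, where $S_{m+1}$ permutes the subscripts of the $a_p$ and $b_p$, and $\omega$ fixes these points. As $g$ preserves $\{a_p,b_p\}$ for $p<i$, it lies in $\G_{[i,j]}$ unless $i=j=m-1$. In that case $g\in\langle\rho_{m-1},\omega\rangle$, and $g\in D$ by the previous paragraph. Since $\omega$ fixes $0$ but not all of $C$, it is not in $D$. Thus $g\in\langle\rho_{m-1}\rangle$.

The other cases follow by duality, and Proposition~\ref{prop:crit} applies.
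\end{proof}

\subsection{Odd degree}\label{sec:glue}

Let $\G$ be an even sggi in which $L=\G_{\le m-1}$ and $\G_{\ge m}$ are string C-groups whose supports share exactly one point $v$. As in \cite{CM}, we say that they are \emph{glued} at $v$. Then $c_{m-1}$ is a $3$-cycle through $v$, so Lemma~\ref{lem:alt} gives
\begin{equation}\label{eq:alt}
\Alt(v\G_{[i,j]})\le\G_{[i,j]}\qquad(i<m\le j).
\end{equation}
By \cite[Theorem 3.9]{CM}, $\G$ is a string C-group provided that the condition
\begin{equation}\label{eq:glue}
L\cap\G_{\ge i}=\G_{[i,m-1]}\qquad(1\le i\le m-2)
\end{equation}
and its dual both hold. For each $k\ge3$ there is an even transitive string C-group $X(k)$ of rank $k$ and degree $2k+2$, with a point $v$ moved only by its last generator, such that \eqref{eq:glue} holds whenever $L=X(k)$ \cite[Section 4 and Lemma 4.2]{CM}. We need one more sufficient condition.

\begin{lemma}\label{lem:glue}
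Condition \eqref{eq:glue} holds if $D_{m-2}$ contains a $3$-cycle that moves $v$.
\end{lemma}

\begin{proof}
Let $O=v\G_{[i,m-1]}$. By Lemma~\ref{lem:alt}, $\Alt(O)\le\G_{[i,m-1]}$. Write $g\in L\cap\G_{\ge i}$ as a word in $\rho_i,\dots,\rho_{r-1}$ and delete the letters with index at least $m$. The resulting element $g_1\in\G_{[i,m-1]}$ agrees with $g$ outside $O$, so $gg_1^{-1}\in\Alt(O)$.
\end{proof}

\begin{theorem}\label{thm:one}
For odd $m\ge3$, the group $A_{4m+5}$ has a self-dual string C-group of rank $2m$.
\end{theorem}

\begin{proof}
On the points $a_0,\dots,a_m,b_0,\dots,b_{m+1}$, let $\rho_k=(a_k,a_{k+1})(b_k,b_{k+1})$ for $0\le k\le m-1$, except that $\rho_{m-2}$ has the further factor $(b_m,b_{m+1})\prod_{p\le m-3}(a_p,b_p)$. These generate an even transitive sggi $L$. The element
\[
\omega=(\rho_{m-3}\rho_{m-2})^3=(b_m,b_{m+1})\prod_{p\le m-1}(a_p,b_p)
\]
is central in $L_{\le m-2}$, and $\rho_0,\dots,\rho_{m-3},\rho_{m-2}\omega$ are Coxeter generators of $S_m$. So $L_{\le m-2}=S_m\times\langle\omega\rangle$.

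For $i\le j\le m-2$, an element of $L_{\le j}\cap L_{\ge i}$ preserves $\{a_p,b_p\}$ for all $p<i$. It therefore lies in $L_{[i,j]}$, except possibly when $i=j=m-2$. In that case it lies in $\langle\rho_{m-2},\omega\rangle$, and $\omega\notin L_{\ge m-2}$ because $\omega$ does not preserve the orbit $\{a_{m-2},a_{m-1},a_m\}$. Thus $L$ is a string C-group.

The other orbits of $D_{m-2}$ have size $2$ or $4$, so $(\rho_{m-2}\rho_{m-1})^4$ is a $3$-cycle moving $a_m$. Glue $L$ to its dual at $a_m$, and apply Lemma~\ref{lem:glue} and \eqref{eq:alt}.
\end{proof}

\begin{theorem}\label{thm:five}
For $k\ge3$, the group $A_{4k+21}$ has a self-dual string C-group of rank $2k+3$.
\end{theorem}

\begin{proof}
On the $19$ points $0,\dots,6,0',\dots,6',a,b,c,d,e$, let $E$ be generated by
\begin{align*}
\rho_0&=(0,1)(4,5)(2',3')(6,a)(6',b)(d,e),\\
\rho_1&=(1,2)(3,4)(5,6)(1',2')(3',4')(5',6')(a,d)(b,c),\\
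\rho_2&=(0',1')(4',5')(2,3)(6',a)(6,b)(d,e).
\end{align*}
This is an even transitive sggi, and exchanging each $i$ with $i'$ is a duality. The nontrivial orbits of $D_0$ are the paths
\[
\{0,1,2\},\qquad\{3,4,5,6,a,d,e\},\qquad\{1',2',3',4'\},\qquad\{5',6',b,c\}.
\]
Hence $(\rho_0\rho_1)^{28}$ is a $3$-cycle moving $0$. If $(\rho_0\rho_1)^t\in D_1$, then it preserves $\{0\}$, $\{3,4\}$ and $\{1',2'\}$, each of which is the intersection of a $D_0$-orbit with a $D_1$-orbit. This forces $3$, $7$ and $4$ to divide $t$. So $D_0\cap D_1=\langle\rho_1\rangle$, and $E$ is a string C-group.

Glue the dual of $X(k)$ to $E$ at $0'$, and then glue $X(k)$ to the result at $0$. At each step, one of the two gluing conditions comes from $X(k)$ and the other from Lemma~\ref{lem:glue} or its dual. The final group is self-dual, and it is alternating by \eqref{eq:alt}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
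For $n\equiv0,6,4,2\pmod8$, take $N=4,5,6,7$ respectively in Theorem~\ref{thm:even}. Use Theorem~\ref{thm:one} for $n\equiv1$, Theorem~\ref{thm:five} for $n\equiv5$, and \cite[Theorem 1.1]{CM} for $n\equiv3,7$.
\end{proof}

\section{Counting points by rows}\label{sec:rows}

In this section $\G$ is an even transitive string C-group. Let $\ell(u)$ and $h(u)$ be the least and greatest labels of edges at the point $u$. The set $\Sigma_j=\{u:\ell(u)\le j\}$ is the support of $\G_{\le j}$, so it is preserved by every generator other than $\rho_{j+1}$. Thus a $k$-edge either preserves $\ell$ or joins points with $\ell=k-1$ and $\ell=k$. Dually, a $k$-edge either preserves $h$ or joins points with $h=k$ and $h=k+1$. In the latter case we call it a \emph{$k$-riser}. Its $D_k$-orbit then has at least three points.

\emph{Row $j$} is the set $P_j=\{u:\ell(u)=j\}$, and $p_j=|P_j|$. Row $j$ \emph{shades} the label $l$ if $j\le l-2$ and $j$ is the lowest row containing an $l$-riser.

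\begin{lemma}\label{lem:shade}
If row $j$ shades $l$, then it contains two $l$-risers interchanged by $\rho_j$. Hence a row $j$ that shades $\sigma\ge1$ labels contains $2\sigma+2$ ends of such risers, two for each of $\sigma+1$ values of $h$. If $j\ge1$, it also contains a further point, which is adjacent to row $j-1$.
\end{lemma}

\begin{proof}
The generator $\rho_j$ commutes with $\rho_l$, preserves the values of $h$ above $j+1$, and moves every point of $P_j$. So it maps an $l$-riser in row $j$ to another one, which cannot lie in row $j-1$. On the other hand, by transitivity $\rho_j$ maps some point of row $j$ into row $j-1$.
\end{proof}

Row $k$ is a \emph{cut row} if $P_k=\{x\}$ and $\Sigma_k\ne\Omega$. Then $x$ has exactly two edges, with labels $k$ and $k+1$. The set $\Sigma_{k-1}$ is connected, and its complement is $x\G_{\ge k+1}$. Since $\rho_k$ is even, it has an edge inside $\Sigma_{k-1}$.

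We say that the cut row is \emph{guarded} if there is a point $o$ with $h(o)\le k-1$ and the following property:
\begin{equation}\label{eq:guard}
\text{if $x\in o\G_{\le k}$, then $xD_{k-1}$ is the only $D_{k-1}$-orbit of size $3$.}
\end{equation}

\begin{lemma}\label{lem:three}
Let $k\ge3$ be a guarded cut row, and suppose that $k-1$ is not shaded. If rows $k-2$ and $k-1$ together shade $\sigma$ labels, then $p_{k-2}+p_{k-1}\ge\max(6+\sigma,4+2\sigma)$.
\end{lemma}

\begin{proof}
Let $R=P_{k-2}\cup P_{k-1}$. By Lemma~\ref{lem:shade}, it suffices to prove that $|R|\ge6$, and that $\sigma=0$ if $|R|=6$. So assume that $|R|\le6$. The set $R\cup\{x\}$ is $D_{k-1}$-invariant and contains all $(k-1)$-risers. The orbit $O=xD_{k-1}$ is a path $x,y,y_1,\dots$, and $y$ is fixed by every $\rho_j$ with $|j-k|\ge2$. The first $(k-1)$-riser on a walk from $o$ to $x$ lies in $o\G_{\le k}$.

If every $(k-1)$-riser lies in $O$, then $|O|=3$ by \eqref{eq:guard}, and $y_1y$ is the only one. Then $y$ is the only point of $\Sigma_{k-1}$ with $h\ge k$, so $\rho_k$ is a transposition, which is impossible. Hence some other orbit $O'$ contains a $(k-1)$-riser. There is no room for a third such orbit.

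Suppose that $|O|=|O'|=3$, so that $x\notin o\G_{\le k}$ by \eqref{eq:guard}. If $y_1y$ is a riser, then $y$ has only two edges. A shortest walk from $o$ to $y_1$ cannot then use the riser in $O'$, because it could not come back. This gives $x\in o\G_{\le k}$, a contradiction. So $h(y_1)=h(y)=k+1$. If $y\rho_{k+1}=y_1$, then $\Sigma_{k-1}=\{y,y_1\}$, which omits $o$. Otherwise $y\rho_{k+1}$ and $y_1\rho_{k+1}$ span a $(k-1)$-edge that is not a riser, so they lie outside $O\cup O'$ and $|R|\ge7$. Both are impossible.

Therefore $|O|+|O'|=7$, $|R|=6$ and $R\cup\{x\}=O\cup O'$. In particular $h\le k+1$ on $R$. If $\sigma>0$, it follows that row $k-2$ shades $k$, so $R$ contains two $k$-risers interchanged by $\rho_{k-2}$. They are not both in $O'$, which contains a point fixed by $\rho_k$. So one lies in $O$, with $|O|=4$, and the other lies in $O'$. Now $O'$ contains the only $(k-1)$-riser, so $O'\subseteq o\G_{\le k}$, and then $x\in o\G_{\le k}$. This contradicts \eqref{eq:guard}.
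\end{proof}

Fix a starting row $j_0$. For $k\ge j_0$, let $\pi_k$ be the number of labels $l\ge\max(k,j_0+2)$ that are shaded by rows at most $k$, and put
\[
\phi_k=|\Sigma_k|-2k-4-\pi_k .
\]

\begin{corollary}\label{cor:phi}
Let $k>j_0$.
\begin{enumerate}
\item If $p_k\ge2$, then $\phi_k-\phi_{k-1}\ge\max(0,\pi_k-\pi_{k-1})$.
\item If $k\ge j_0+3$ is a guarded cut row, then one of the following holds:
\begin{itemize}
\item $\phi_k=\phi_{k-1}$ and $\pi_k=\pi_{k-1}-1$;
\item $\phi_k-\phi_{k-3}\ge\max(1,\pi_k-\pi_{k-3}-1)$, and rows $k-2$, $k-1$ are not both cut rows.
\end{itemize}
\end{enumerate}
\end{corollary}

\begin{proof}
Part 1 follows from Lemma~\ref{lem:shade}. In part 2, the first alternative holds if $k-1$ is shaded, and otherwise Lemma~\ref{lem:three} gives the second.
\end{proof}

\section{Ladders}\label{sec:ladder}

For the proof of Theorem~\ref{thm:upper} we work under the following assumption.

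\begin{hypothesis}\label{hyp}
The group $\G=A_n$, in its natural action, is a self-dual string C-group of rank $r$. Moreover $n\le2r+4$, and $n$ is sufficiently large.
\end{hypothesis}

The duality is conjugation by an involution $\delta\in S_n$. For a point or set $X$ we write $X'=X\delta$. Since $\G$ is simple, each $c_k$ has nonempty support $S_k$.

\subsection{Finding a ladder}

\begin{lemma}\label{lem:log}
Each point lies in at most $6\log_2n$ of the sets $S_k$.
\end{lemma}

\begin{proof}
Fix a point $x$, and consider the groups $D_k$ with $x\in S_k$ and $k$ in one residue class modulo $3$. They commute with one another. Go through them in order, and keep those that enlarge the orbit of $x$ under the ones already kept. Each one kept at least doubles the orbit, so at most $\log_2n$ are kept. The others preserve the final orbit and centralize a transitive group on it, so they generate a semiregular group there. Each of them is nonabelian on this orbit and commutes with the rest, so it is not contained in the group that the rest generate. Hence there are at most $\log_2n$ of these too.
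\end{proof}

\begin{lemma}\label{lem:cuts}
If $b\le r-3$, row $b$ is nonempty, and $\kappa$ of the rows below $b$ are cut rows, then
\[
\sum_{k<b}(p_k-2)\ge\kappa/4-O(1).
\]
\end{lemma}

\begin{proof}
Call a cut row $P_k=\{x\}$ \emph{clean} if $h\le k+1$ on $\Sigma_k$. In that case the supports of $\rho_k$ and $\beta=\rho_{k+1}\rho_{k+2}\rho_{k+1}$ meet exactly in $x$. So for any interval $I\supseteq[k,k+2]$, some class $\Delta$ of $\G_I$ contains $x$, $x\rho_k$ and $x\beta$. Every generator other than $\rho_{k+1}$ preserves $\Delta$. It also preserves $\Delta\rho_{k+1}$, since it fixes one of $x\rho_{k+1}$ and $x\rho_k\rho_{k+1}$. Thus $x\G_I$ is rich.

Let $k_0$ and $k_1$ be the first and last clean cut rows below $b$. If a cut row $k$ is not clean, then $\Sigma_{k-1}$ contains a $(k+1)$-riser, so $k+1$ is shaded by a row below $k$. For $k>k_1$ that row lies above $k_1$. By Lemma~\ref{lem:shade}, a row that shades $\sigma\ge1$ labels has at least $2+2\sigma$ points. So the sum of $p_k-2$ over $k<k_0$ is at least the number of cut rows in that range, and likewise for $k_1<k<b$. If there is no clean cut row, this argument proves the lemma.

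By Lemma~\ref{lem:dih}, every cut row in $[k_0+3,k_1-2]$ is guarded, with $o$ the point of row $k_0$. Take $j_0=k_0$, so that $\pi_{k_0}=0$. Let $\kappa_k$ be the number of cut rows at most $k$, and put $f_k=\phi_k-(\pi_k+\kappa_k)/4$. Corollary~\ref{cor:phi} gives $f_k\ge f_{k-1}$ or $f_k\ge f_{k-3}$ for $k_0+3\le k\le k_1-2$. Each of the at most four other rows in $(k_0,k_1]$ lowers $f$ by at most $5/4$. Hence $f_{k_1}\ge f_{k_0}-O(1)$, which gives the required bound for the rows in $(k_0,k_1]$.
\end{proof}

A \emph{ladder} consists of labels $s$ and $t=s+30$, disjoint $2$-element sets $B_{s-1},\dots,B_t$ (its \emph{pairs}), and a partition
\[
\Omega=\Omega^-\cup B_s\cup\dots\cup B_{t-1}\cup\Omega^+,\qquad B_{s-1}\subseteq\Omega^-,\quad B_t\subseteq\Omega^+,
\]
with the following properties.
\begin{itemize}
\item[(L1)] For $s\le k\le t$, the generator $\rho_k$ interchanges $B_{k-1}$ and $B_k$. These edges are the only ones between different parts.
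\item[(L2)] Each $B_k$ is preserved by every generator other than $\rho_k$ and $\rho_{k+1}$.
\item[(L3)] For $s\le k<t$, we have $S_k\subseteq B_{k-1}\cup B_k\cup B_{k+1}$.
\end{itemize}

\begin{proposition}\label{prop:ladder}
There is a ladder with $t<r/2-50$.
\end{proposition}

\begin{proof}
Call a quantity \emph{small} if it is at most $\sqrt r\,(\log r)^{O(1)}$. By Lemma~\ref{lem:log} there is a label $a$ such that $r-a$ and $|S_{a+2}|$ are small. Let $T\subseteq S_{a+2}$ be an orbit of $\G_{\le a}$, and let $b$ be the minimum of $a$ and the values of $\ell$ on $T$. Put
\[
Y_k=\{u:\ell(u)\ge k\}\quad(k\le b),\qquad Y_k=T\G_{\ge k+1}\quad(b<k\le a).
\]
These sets decrease, and $Y_k$ is preserved by every generator except $\rho_k$. So the \emph{level} $E_k=Y_k\setminus Y_{k+1}$ is preserved by every generator except $\rho_k$ and $\rho_{k+1}$. For $k<b$ we have $E_k=P_k$.

Let $b<k<a$. If $E_k$ is empty, then $Y_{k+1}$ is $\G$-invariant and equals $\Omega$. Then $\G_{\le k}$ is faithful on $T$, so $k\le\log_2(|T|!)$ is small. Next, by Lemma~\ref{lem:log}, $c_{k-1}$ is trivial on $T$ for all but a small number of $k$. For such $k$, the group $\G_{\le k-1}$ induces a nontrivial normal subgroup of the transitive group induced by $\G_{\le a}$ on $T$. It therefore has no fixed point on $T$, and hence none on $Y_k$. So $|E_k|\ge2$ for all but a small number of $k$ in $(b,a)$.

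Since $n\le2r+4$, Lemma~\ref{lem:cuts} now shows that the number of cut rows below $b$ is small. Hence so is the number of levels of size different from $2$, and so is the set $X$ of points that lie in no level of size $2$. By Lemma~\ref{lem:log}, only a small number of the $S_k$ meet $X$. We can thus find $100$ consecutive labels $k$, all at distance more than $100$ from $r/2$, with $|E_k|=2$ and $S_k\cap X=\emptyset$. For these, $S_k\subseteq E_{k-1}\cup E_k\cup E_{k+1}$, because $D_k$ preserves every other level.

Consecutive levels in this run are joined by one or two edges. We claim that a single edge occurs at most once. Otherwise, let $k<k'$ be two successive labels where it does. The levels $E_k,\dots,E_{k'-1}$ are covered by two disjoint paths, and connectedness requires some $\rho_j$ to interchange the two points of one of these levels $E_p$. Here $j\ne p,p+1$. If $j>p+1$, then $\rho_j$ commutes with $\rho_k,\dots,\rho_p$, so it interchanges the points of $E_k$ and produces a second edge from $E_{k-1}$ to $E_k$. If $j<p$, it similarly produces a second edge from $E_{k'-1}$ to $E_{k'}$. This proves the claim.

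Part of the run is therefore a ladder, with $B_k=E_k$. Apply $\delta$ if necessary.
\end{proof}

\subsection{Extending the ladder}

Fix such a ladder and put $B=B_{t-1}$. We say that $B$ is a \emph{block} for $H$ if each image of $B$ under $H$ equals $B$ or is disjoint from it.

\begin{lemma}\label{lem:dich}
Let $H=\G_I$, where $I\supseteq[s,t]$ is an interval. Then either $B$ is a block for $H$, or $BH$ is rich for $H$.
\end{lemma}

\begin{proof}
By (L3), for any three pairs some conjugate of $c_s$ in $\G_{[s,t]}$ permutes them cyclically and fixes all other points. Call these elements \emph{triples}. Suppose that $Bg\cap B=\{x\}$ with $g\in H$. Choose a triple $\alpha$ on $B$ and two pairs whose images under $g$ miss $B$. Choose a triple $\beta$ on $B$ and two pairs that miss the support of $\alpha^g$. The supports of $\alpha^g$ and $\beta$ meet only in $x$. So some class $\Delta$ contains $x$ and a point of another pair.

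Using the triples that fix $x$, we see that $\Delta$ meets every pair. Thus all triples preserve $\Delta$, and $\Delta$ contains either all the pairs or exactly one point of each. In the second case each triple is the product of a $3$-cycle in $\Delta$ and a $3$-cycle outside it, so the remaining points of the pairs lie in one other class. Every generator preserves some pair, and hence preserves the union of these classes.
\end{proof}

For $j\ge t-1$ put $\Lambda_j=B\G_{\le j}$. This set is preserved by every generator except $\rho_{j+1}$. Write $M_i=\Lambda_{r-1-i}'=B'\G_{\ge i}$ for the dual sets.

\begin{proposition}\label{prop:block}
The pair $B$ is a block for $\G_{\le t}$, and $|\Lambda_{t-1}|\ge2t+2$.
\end{proposition}

\begin{proof}
By (L3), $c_{t-2}$ is trivial on $\Omega^+$, so $\G_{\le t-2}$ commutes there with all later generators. In a walk inside $\Omega^+$ that starts in $B_t$, the labels at most $t-2$ can therefore be moved to the front, where they preserve $B_t$. So $\Omega^+\subseteq B_t\G_{\ge t-1}$, and similarly $\Omega^-\subseteq B_{s-1}\G_{\le s+1}$. Hence $\Lambda_{t-1}=\Omega\setminus\Omega^+$. The orbits of $\G_{\ge t+1}$ on this set have size at most $2$, so the pairs of the dual ladder lie in $\Omega^+$.

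Suppose that $B$ is not a block for $\G_{\le t}$. Then $\Lambda_t$ is rich for $\G_{\le t}$. By duality and Lemma~\ref{lem:dich}, $B'\G_{\ge s}$ is rich for $\G_{\ge s}$. This set meets $B_t$, and hence meets every pair. So three points in distinct pairs share a class of $\G_{\le t}$ and a class of $\G_{\ge s}$. The $3$-cycle on them lies in $\G_{[s,t]}$, which is absurd because that group permutes the pairs.

Each $\rho_j$ with $j\le t-2$ acts on $\Omega^+$ in a way determined by its action on $B_t$. If one of them interchanged the points of $B_t$, its orbits on $\Omega^+$ and the images of $B$ in $\Lambda_{t-1}$ would form a block system for $A_n$. So $\G_{\le t-2}$ fixes $\Omega^+$ pointwise. Thus $\Lambda_{t-1}$ contains $P_0$, which has at least four points, and it meets each of the rows $1,\dots,t-1$. It meets each row in a union of images of $B$, and the bound follows.
\end{proof}

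Let $q$ be the largest $j$ such that $B$ is a block for $\G_{\le j}$. Let $z$ be the involution of $\Lambda_q$ that interchanges the points of each image of $B$, and put $m=\lfloor r/2\rfloor$. We will use the following facts.
\begin{itemize}
\item[(F1)] The set $\Lambda_j$ is rich for $\G_{\le j}$ if $j>q$, and $M_i$ is rich for $\G_{\ge i}$ if $i<r-1-q$.
\item[(F2)] For $l\ge j+2$, the generator $\rho_l$ acts on $\Lambda_j$ as $1$ or as $z$, and it acts as $1$ if $l\ge q+3$.
\item[(F3)] The sets $\Lambda_j$ and $M_i$ are disjoint if $i\ge j+2$.
\item[(F4)] For $t\le j\le\min(q,m)$, the size of $\Lambda_j$ is even and $|\Lambda_j|\ge|\Lambda_{j-1}|+2\ge2j+4$.
\end{itemize}
Here (F1) is Lemma~\ref{lem:dich}. For (F2), $\rho_l$ commutes with $\G_{\le j}$ and preserves $B$, and an involution that commutes with a $3$-cycle fixes its support pointwise. For (F3), the orbits of $\G_{\ge i}$ have size at most $2$ on $\Lambda_j$ and are larger on $M_i$. For (F4), if $\Lambda_j=\Lambda_{j-1}$ then this set is $\G$-invariant, contrary to (F3).

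\section{The middle labels}\label{sec:middle}

We keep Hypothesis~\ref{hyp}, and if $r$ is even we also assume that $n\le2r+3$. Thus either $r=2m$ and $n\le4m+3$, or $r=2m+1$ and $n\le4m+6$.

\subsection{When the ladder reaches the middle}

\begin{proposition}\label{prop:near}
Suppose that $q\ge r-m-2$. Then $r=2m$, $n=4m+3$ and $q=m-1$. Moreover, $\G_{\le m-1}$ has support $\Lambda_{m-1}$ and is glued to its dual.
\end{proposition}

\begin{proof}
First let $r=2m+1$. By (F3) and (F4), $\Lambda_{m-1}\setminus\Lambda_{m-2}$ is a pair $\{x_1,x_2\}$, and $K=\Omega\setminus(\Lambda_{m-1}\cup M_{m+1})$ has at most two points. By parity and duality, $\rho_m$ has exactly two edges on $\{x_1,x_2,x_1',x_2'\}\cup K$. One of them leaves $\Lambda_{m-1}$, say at $x_1$.

If $x_1\rho_m\notin K$, then duality and connectedness force $\rho_m$ to interchange $\{x_1,x_2\}$ with $\{x_1',x_2'\}$, and $K=\emptyset$. Then $\G$ is imprimitive. So $u=x_1\rho_m\in K$, the second edge is $x_1'u'$, and $q=m-1$. Some generator interchanges $u$ and $u'$, as does its dual. It cannot commute with $\rho_m$, so $u\rho_{m-1}=u'$. The $D_{m-1}$-orbit of $u$ is then a path containing $x_1\rho_{m-1},x_1,u,u',x_1'$, contrary to Lemma~\ref{lem:dih}.

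Now let $r=2m$. Here $|\Lambda_{m-2}|=2m$, the set $\Lambda_{m-2}\setminus\Lambda_{m-3}$ is a pair $\{x_1,x_2\}$, and $K=\Omega\setminus(\Lambda_{m-2}\cup M_{m+1})$ has at most three points. All generators except $\rho_{m-1}$ and $\rho_m$ preserve $K$, and $\rho_{m-1}$ preserves $K\cup\{x_1,x_2\}$.

Suppose that $\rho_{m-1}$ sends $x_1$ to $u\in K$ and fixes $x_2$. Then $q=m-2$, and $u$ is fixed by every $\rho_j$ with $|j-(m-1)|\ge2$. If $u\ne u'$, then $u$ must be joined by $\rho_{m-2}$ or $\rho_m$ to a third point $f=f'$ of $K$. The first is impossible, since $\rho_{m+1}$ would commute with $\rho_{m-2}$, fix $u$ and move $f$. The second gives a $D_{m-1}$-path through $x_1,u,f,u',x_1'$, contrary to Lemma~\ref{lem:dih}. So $u=u'$ and $K=\{u\}$. As $\rho_{m-1}$ is even, it acts nontrivially on $M_{m+1}$ or on $\Lambda_{m-3}$. By (F2) we obtain, respectively, the $D_{m-1}$-path $x_2,x_1,u,x_1',x_2'$ or the $D_{m-2}$-path $u,x_1,x_1\rho_{m-2},x_2\rho_{m-2},x_2$. Both contradict Lemma~\ref{lem:dih}.

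Hence $Y=\{x_1,x_2\}\rho_{m-1}$ lies in $K$, and it is preserved by $\G_{\ge m+1}$. If $Y=Y'$, then $K=Y$ and $\G$ is imprimitive. So $Y=\{v,y\}$ and $K=\{v,y,y'\}$, with $v=v'$. If some $\rho_l$ with $l\ge m+1$ interchanged $v$ and $y$, it would not commute with its dual. So only $\rho_{m-1}$ and $\rho_m$ move points of $K$. Since $\rho_m$ moves $v$ and fixes $y$, we have $q=m-1$. Finally $\rho_m$ fixes $\Lambda_{m-2}$ pointwise, for otherwise $vD_{m-1}$ is a path with seven points. Thus $\G$ is glued at $v$.
\end{proof}

\subsection{When the ladder stops early}

In this subsection we assume that $q\le r-m-3$, and we derive a contradiction. Define $\pi_k$ and $\phi_k$ with $j_0=q$. By (F2), $h\le q+2$ on $\Lambda_q$, so $\ell\ge m$ on $B'$.

\begin{lemma}\label{lem:base}
For $q\le k\le m-1$ we have $\phi_k\ge0$. Moreover $\phi_k\ge1$ if $k>q$ or $\pi_k>0$.
\end{lemma}

\begin{proof}
Let $P_k=\{x\}$ be a cut row with $q<k\le m-1$. Then $x\in M_{k-1}$, the generators $\rho_{k-1},\rho_k$ fix $B'$ pointwise, and $\rho_{k-1}$ fixes $x$. So Lemma~\ref{lem:dih} gives the following.
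\begin{itemize}
\item[$(*)$] If $x\in\Lambda_k$, then either $xD_{k-1}$ is the only $D_{k-1}$-orbit of size $3$, or it has size $4$ and $\rho_k$ interchanges two classes of $\Lambda_k$.
\end{itemize}
For $k\ge q+3$ the generator $\rho_k$ fixes $B$ pointwise, so row $k$ is guarded, with $o\in B$. By Corollary~\ref{cor:phi}, it remains to treat $k\le q+2$.

By (F2), risers with label at least $q+2$ avoid $\Lambda_q$. So if $\pi_k>0$, then Lemma~\ref{lem:shade} gives
\[
|\Sigma_k|\ge|\Lambda_q|+2\pi_k+2+(k-q),
\]
and hence $\phi_k\ge1$. In view of (F4), it now suffices to show that $|\Sigma_{q+1}|\ge2q+7$, and that $|\Sigma_{q+2}|\ge2q+9$ if $q+2\le m-1$.

Let $W=\Lambda_q\setminus\Lambda_{q-1}$; every edge that leaves $\Lambda_q$ starts in $W$. The set $\Sigma_q\setminus\Lambda_q$ is a union of nontrivial $\G_{\le q}$-orbits. So either $|\Sigma_q|\ge2q+6$, or $\Sigma_q=\Lambda_q$ has $2q+4$ points and $W=\{u,uz\}$. In the second case we claim that $p_{q+1}\ge3$. If $p_{q+1}=2$, then $\rho_{q+1}$ interchanges $W$ and $P_{q+1}$, so $B$ is a block for $\G_{\le q+1}$, which is false. If $P_{q+1}=\{x\}$ with $x=u\rho_{q+1}$, then by parity $\rho_{q+1}$ acts as $z$ on $\Lambda_{q-1}$. The path $x,u,u\rho_q,uz\rho_q,uz$ then contradicts $(*)$. This proves the first inequality.

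If the second inequality fails, then $|\Sigma_{q+1}|=2q+7$ and $P_{q+2}=\{x\}$. Put $y=x\rho_{q+2}$ and $O=xD_{q+1}$. There are three cases.

\emph{Case 1: $W=\{u,uz\}$, $\Sigma_q=\Lambda_q$ and $P_{q+1}=\{w,w_1,w_2\}$.} We may assume that $\rho_{q+1}$ contains $(u,w)(w_1,w_2)$. The generators with label at least $q+3$ fix $u$, and hence $w$. So connectedness forces, say, $w\rho_{q+2}=w_1$ and $y=w_2$. Then $O$ contains $x,w_2,w_1,w,u$, contrary to $(*)$.

\emph{Case 2: $\Sigma_q=\Lambda_q$ has $2q+6$ points and $P_{q+1}=\{y\}$.} Here $|W|\le4$. By parity $\rho_{q+2}$ acts as $z$ on $\Lambda_q$, so $O$ contains $x$, $y$, $u=y\rho_{q+1}$ and $uz$. By $(*)$ these are all its points, and $\rho_{q+2}$ interchanges two classes. The generator $\rho_{q+1}$ has a second edge, in $\Lambda_{q-1}$ or in $W\setminus\{u,uz\}$, and this edge joins some $w$ to $wz$. So $\rho_{q+1}$ also interchanges the two classes. This is impossible, since it fixes $x$.

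\emph{Case 3: $W=\{u,uz\}$, $\Sigma_q\setminus\Lambda_q=\{w_1,w_2\}$ and $P_{q+1}=\{y\}$.} By connectedness we may assume that $u\rho_{q+1}=w_1$ and $y\rho_{q+1}\in\{uz,w_2\}$, so $x\in\Lambda_{q+2}$. By parity, $\rho_{q+2}$ interchanges the points of at least one of $\{u,uz\}$ and $\{w_1,w_2\}$. If it does so for the pair containing $y\rho_{q+1}$, then $|O|\ge5$. If not, then $D_{q+1}$ has two orbits of size $3$. Both contradict $(*)$.
\end{proof}

Put $\Sigma=\Sigma_{m-2}$ and $e=r-m$, so that $\Sigma'=\{u:h(u)>e\}$. Let $Z=\Sigma\cap\Sigma'$ and $K=\Omega\setminus(\Sigma\cup\Sigma')$. Give each point of $Z$ weight $\frac12$ and each other point of $\Sigma$ weight $1$. Then
\[
n=2\wt(\Sigma)+|K| .
\]
By Lemma~\ref{lem:base} and (F4), $|\Sigma|\ge2m$, with equality only if $q=m-2$ and $\Sigma=\Lambda_q$. They also show that
\begin{equation}\label{eq:two}
|\Sigma|\ge2m+2\quad\text{if }p_{m-2}\ge4,\text{ or if a row of $\Sigma$ shades some label }l\ge\max(m-2,q+2).
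\end{equation}

\begin{lemma}\label{lem:overlap}
Suppose that $Z\ne\emptyset$. Then $\wt(\Sigma)\ge2m+\frac32$. If $r$ is odd and $m$ is shaded, then $\wt(\Sigma)\ge2m+\frac72$. If $r$ is even and $\Sigma$ contains an $(m-1)$-riser, then $\wt(\Sigma)\ge2m+2$.
\end{lemma}

\begin{proof}
Only the mutually dual generators $\rho_{m-1}$ and $\rho_e$ can fail to preserve $Z=Z'$. So some $e$-edge leaves $Z$, and $e$ is shaded by a row of $\Sigma$.

Let $j\ge q$ be maximal with $\Sigma_j\cap Z=\emptyset$, and put $A=\Sigma_j$. If there is no such $j$, put $j=q$ and $A=\Lambda_q$. Let $\mathcal S$ be the set of labels in $[j+2,e]$ that are shaded by rows of $\Sigma$. We split $\wt(\Sigma)-2m$ into contributions. The set $A$ contributes $|A|-2j-4$. A row $k$ with $j<k\le m-2$ contributes its weight minus $2$. A row $k\le j$ contributes the weight of its part outside $A$.

By Lemma~\ref{lem:base} or (F4), the contribution of $A$ is nonnegative, and it is at least $\sigma+1$ if $A$ contains the shading risers for $\sigma\ge1$ labels of $\mathcal S$. By Lemma~\ref{lem:shade}, a row whose part outside $A$ contains the shading risers for $\sigma\ge1$ labels of $\mathcal S$ contributes at least $2\sigma+\frac12$, or at least $2\sigma-\frac12$ if $e$ is one of them. These contributions total at least $|\mathcal S|+\frac12$, and at least $|\mathcal S|+\frac32$ if $|\mathcal S|\ge2$.

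A row that meets $Z$ does so in at least two points. So the remaining rows contribute nonnegatively, except for cut rows $k>j$ and rows $k>j$ contained in $Z$. Each of these contributes at least $-1$. For such a row, $\Sigma_{k-1}$ contains a walk from $B$ to $Z$. This walk contains a $(k+1)$-riser, so $k+1\in\mathcal S$ and $k+1\le m-1$.

Thus $\wt(\Sigma)-2m$ is at least the number of labels $l\ge m$ in $\mathcal S$, plus $\frac12$, plus a further $1$ if $|\mathcal S|\ge2$. This proves the first two claims, and the third if $m-1$ is shaded.

Otherwise the $(m-1)$-riser lies in row $m-2$, and $j\le m-3$. Its two ends have weight $1$, and $\rho_m$ sends one of them to a third point of the row. If this row shades $m$, then the end with $h=m-1$ can serve as the further point in Lemma~\ref{lem:shade}. In either case the row contributes $\frac12$ more than was counted above.
\end{proof}

\begin{proposition}\label{prop:far}
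The case $q\le r-m-3$ does not occur.
\end{proposition}

\begin{proof}
\emph{Even rank.} Let $r=2m$, so that $q\le m-3$. If $Z\ne\emptyset$, then Lemma~\ref{lem:overlap} gives $K=\emptyset$. A walk from $B$ to $Z$ contains an $(m-1)$-riser, which must then lie in $\Sigma$, and so $n\ge4m+4$. Hence $Z=\emptyset$.

An edge that leaves $\Sigma$ now ends in $K$. Since $|\Sigma|\ge2m+1$, we get $|\Sigma|=2m+1$ and $K=\{v\}$. By Lemma~\ref{lem:base}, $|\Sigma_{m-1}|\ge2m+3$, so $\rho_{m-1}$ moves a point of $\Sigma'$. Dually, $\rho_m$ moves a point of $\Sigma$, and so the connected set $\Sigma$ contains an $(m-1)$-riser. The orbit $vD_{m-1}$ is a $\delta$-invariant path of odd size in $\Lambda_m\cap M_{m-1}$, so it has three points by Lemma~\ref{lem:dih}. The riser therefore lies in another orbit. Either $m-1$ is shaded, or that orbit and $v\rho_{m-1}$ give $p_{m-2}\ge4$. Both contradict \eqref{eq:two}.

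\emph{Odd rank.} Let $r=2m+1$. The edges at points of $K$ have labels in $\{m-1,m,m+1\}$. If $Z=\emptyset$, then $K$ contains an even number of $m$-edges, and
\begin{equation}\label{eq:sq}
\text{no $u\in K$ has both $u\rho_{m-1}\in\Sigma$ and $u\rho_{m+1}\in\Sigma'$.}
\end{equation}

Suppose that $m$ is shaded. By Lemma~\ref{lem:overlap} and \eqref{eq:two}, $Z=\emptyset$ and $|K|\le2$. Some $u\in K$ has $u\rho_{m-1}\in\Sigma$. By \eqref{eq:sq}, $K=\{u,u'\}$, and connectedness forces $uu'$ to be an $m$-edge. This contradicts parity, so $m$ is not shaded.

Call a point \emph{left} if $\ell<m$ and $h\le m$, \emph{right} if its dual is left, and \emph{mixed} if $\ell<m<h$. Any other point has a single edge, of label $m$. The points of $B$ are left. Since $m$ is not shaded, points of different kinds are joined only by $m$-edges in $K$. If there are mixed points, then one such edge joins a left point to a mixed point, and its dual is a second one. So $Z\ne\emptyset$ would give $|K|\ge4$ and $n\ge4m+7$. Hence $Z=\emptyset$ and $|K|\le6$. It follows that $K$ contains exactly two $m$-edges, and that $|\Sigma|\le2m+1$.

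Suppose that there are no mixed points. By connectedness and duality, both $m$-edges join left points to right points. If they lay in different orbits of $\G_{\le m}$, they would also lie in different orbits of $\G_{\ge m}$, and the graph would be disconnected. So both lie in $\Lambda_m\cap M_{m-1}$. Their $D_{m-1}$-orbits are paths that end at their right ends, and Lemma~\ref{lem:dih} applies to them.
\begin{itemize}
\item If they form one path, it has four points, and its two left points are cut off from $B$.
\item If there are two paths and one has size $3$, then both generators have fixed points on it. No classes are interchanged, so the other path cannot exist.
\item If there are two paths of size $4$, each has two points in row $m-2$, contrary to \eqref{eq:two}.
\end{itemize}

So there are mixed points, and the two $m$-edges are $xu$ and $x'u'$, with $x$ left and $u$ mixed. Then $x\in\Lambda_m$, and $O=xD_{m-1}$ contains $x\rho_{m-1},x,u,u\rho_{m-1}$. If $u\rho_{m-1}=u'$, then $O$ is a path that also contains $x'$, contrary to Lemma~\ref{lem:dih}. Otherwise $u\rho_{m+1}\ne u'$ by duality, and \eqref{eq:sq} gives $|K|\ge5$. Then $|\Sigma|=2m$, so $q=m-2$, and $\Sigma=\Lambda_q$ has no mixed points. Thus $K$ consists of $x$, $x'$ and a square with labels $m\pm1$, and $O$ is a path in $\Lambda_m\cap M_{m-1}$. Now $\rho_m$ fixes $u\rho_{m-1}\in O$. Also $\rho_{m-1}$ fixes $x'\in M_{m-1}$, and fixes the point of $\Lambda_{m-2}\setminus\Lambda_{m-3}$ other than $x\rho_{m-1}$. So no classes are interchanged, and $|O|\ge4$ contradicts Lemma~\ref{lem:dih}.
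\end{proof}

\subsection{Proof of the upper bound and the count}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Propositions~\ref{prop:near} and~\ref{prop:far}, for large $n$ a self-dual string C-group of rank $2m$ has $n\ge4m+3$, and one of rank $2m+1$ has $n\ge4m+7$. This proves part 1.

For part 2, let $n=4m+3$ and $r=2m$. By Proposition~\ref{prop:near}, $\G$ is obtained by gluing $L=\G_{\le m-1}$ to its dual at a point $v$ of row $m-1$. The group $L$ is transitive on $2m+2$ points and commutes with $z$. Its rows are nonempty and $z$-invariant, so $p_0=4$ and $p_k=2$ for $1\le k\le m-1$. The two choices of $v$ are interchanged by $z$, so it suffices to count the groups $L$.

Write $B_k=P_k$ for $k\ge1$, and put $B_0=B_1\rho_1$ and $B_{-1}=P_0\setminus B_0$. For $k\ge1$ the generator $\rho_k$ interchanges $B_{k-1}$ and $B_k$. By parity, $\rho_1$ fixes $B_{-1}$ pointwise, and $\rho_0,\rho_2$ act on $P_0$ as elements of the normal Klein four-group. For $d\ge3$, the generator $\rho_d$ acts on $B_0\cup\dots\cup B_{d-2}$ as $1$ or as $z$, and parity then determines its action on $B_{-1}$. If it acts as $z$, we call $d$ a \emph{box}.

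Let $f_k$ act as $z$ on $B_{k-1}\cup B_k$ and fix all other points. If $d$ is a box, then $f_{d-1}\in\G_{\ge d-1}$ by \eqref{eq:alt}. Since $f_{d-1}\notin\langle\rho_{d-1}\rangle$, it follows that $f_{d-1}\notin\G_{\le d-1}$. On the other hand, $f_1=f_0f_0^{\rho_1}$, and $f_{k+1}=f_k^{\rho_{k+1}\rho_k}$ for $k\ge1$. Hence
\begin{equation}\label{eq:box}
\text{if $f_k\in\G_{\le j}$ for some $k\le j$, then there is no box greater than $j$.}
\end{equation}

If $\rho_0=f_0$, then there are no boxes, and by transitivity $\rho_2$ interchanges $B_{-1}$ and $B_0$. Up to renaming the points of $B_{-1}$, this gives one group.

Otherwise $\rho_0$ interchanges $B_{-1}$ and $B_0$. For a box $d$, the generator $\rho_d$ then acts as $z$ on $B_{-1}$ too, so $d$ is even. In particular $3$ is not a box, and $\tau=(\rho_2\rho_3)^3$ is the restriction of $\rho_2$ to $P_0$. The intersection condition gives $\tau\ne\rho_0$. If $\tau=\rho_0f_0$, then $f_0\in\G_{\le3}$ and there are no boxes by \eqref{eq:box}. This gives a second group.

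In the remaining case $\tau\in\{1,f_0\}$, and we count $2$ as a box if $\tau=f_0$. By transitivity there is a box; let $d$ be the least. If $d<m-1$, then $g=(\rho_d\rho_{d+1})^3$ acts as $z$ on $B_{-1}\cup\dots\cup B_{d-2}$ and fixes all other points. So $f_{d-1}=gg^{\rho_{d-1}}\in\G_{\le d+1}$, and $d$ is the only box by \eqref{eq:box}. Thus $L$ is determined by an even number $d$ with $2\le d\le m-1$.

In total there are at most $2+\lfloor\frac{m-1}{2}\rfloor=\lfloor\frac{n+9}{8}\rfloor$ groups. By \cite[Theorem 1.1]{CM} there are at least that many.
\end{proof}

\section{Conclusion and Open Problems}\label{sec:end}

For large $n$, the highest rank of a self-dual string C-group for $A_n$ is $\mu(n)$ when $n\equiv0,1,3,6,7\pmod8$. It lies between $\mu(n)-2$ and $\mu(n)$ when $n\equiv2,4\pmod8$, and between $\mu(n)-5$ and $\mu(n)$ when $n\equiv5\pmod8$.

\medskip\noindent\textbf{Open Problem 1.} Determine the highest rank when $n\equiv2,4,5\pmod8$. The computation in \cite{CM} shows that Theorem~\ref{thm:lower} is sharp for $n=18$. We have no evidence that it is sharp for $n\equiv5\pmod 8$.

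\medskip\noindent\textbf{Open Problem 2.} Decide whether one can take $n_0=13$ in Theorem~\ref{thm:upper}. The data in \cite{CM} confirm both parts for $13\le n\le19$. Our proof uses the size of $n$ only to produce a ladder.

\end{document}
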